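\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{q}[lem]{Question}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assum}[lem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Existence and the threshold for uniqueness]{Viscosity solutions to complex Hessian equations: existence and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study concave complex Hessian equations with continuous positive right hand side on closed Hermitian manifolds. We show that a viscosity solution exists whenever there is a semicontinuous strict subsolution without logarithmic poles, with no extra condition on the operator. The solution is unique up to a constant on surfaces, and for Hessian quotient equations whose right hand side has an Osgood modulus of continuity. In dimension at least three uniqueness can fail, and for general operators the exact threshold is a $C^{1,1}$ right hand side. We also disprove the strict monotonicity conjecture of Cheng and Xu.
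\end{abstract}
\maketitle

\section{Introduction}
This paper strengthens the existence theorem of Cheng and Xu \cite{CX2} and answers the uniqueness question left open there. Let $(M,\omega_0)$ be a closed connected Hermitian manifold of dimension $n\ge2$, and let $\chi$ be a smooth real $(1,1)$ form. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\chi_u=\chi+dd^cu$. The equation is
\begin{equation}\label{eq}
F(\chi_u):=f\big(\lambda[\chi_u]\big)=e^{G+c},\qquad \lambda[\chi_u]\in\Gamma,
\end{equation}
where $G\in C(M)$, $c$ is a constant, and $\lambda[\,\cdot\,]$ lists the eigenvalues with respect to $\omega_0$. The following conditions are in force throughout.

\begin{assum}\label{assum}
\begin{enumerate}
\item $\Gamma$ is an open symmetric convex cone with $\Gamma_n:=(0,\infty)^n\subset\Gamma\subset\{\sum_i\lambda_i>0\}$, and $\lambda[\chi]\in\Gamma$ on $M$.
\item $f:\Gamma\to(0,\infty)$ is smooth, symmetric and concave, $\partial f/\partial\lambda_i>0$, and $f\to0$ at $\partial\Gamma$.
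\item $f(R\lambda)\to\infty$ as $R\to\infty$, for each $\lambda\in\Gamma$.
\end{enumerate}
\end{assum}

The main examples are the Hessian quotients
\begin{equation}\label{quot}
f=(\sigma_k/\sigma_l)^{\frac1{k-l}},\qquad \Gamma=\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},\qquad 1\le l<k\le n.
\end{equation}
Let $\Gamma_\infty$ be the set of $\lambda$ such that $\lambda+Re_i\in\Gamma$ for all $i$ and all large $R$. Let $\cE$ be the set of $v\in C^\infty(M)$ with $\lambda[\chi_v]\in\Gamma$. Put
\[
f_\infty(\lambda)=\min_i\lim_{R\to\infty}f(\lambda+Re_i),\qquad
e^{c(G)}=\inf_{v\in\cE}\max_Me^{-G}F(\chi_v).
\]
We always take $c=c(G)$ in \eqref{eq}. A \emph{strict subsolution} is a function $\underline u$ such that, for some $\delta_0>0$,
\begin{equation}\label{sub}
\lambda[\chi_{\underline u}]\in\Gamma_\infty,\qquad f_\infty\big(\lambda[\chi_{\underline u}]\big)\ge e^{G+c(G)}+\delta_0 .
\end{equation}
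For smooth $G$, Guo and Song \cite{GS} used the estimates of Sz\'ekelyhidi \cite{S} to show that a smooth strict subsolution yields a smooth solution. For continuous $G$, Cheng and Xu first treated operators that dominate the determinant \cite{CX1}, and then proved the following.

\begin{thm}[Cheng--Xu {\cite[Theorem 1.2]{CX2}}]\label{tCX}
Suppose that
\begin{equation}\label{extra}
\text{either }f_\infty\equiv+\infty,\quad\text{or }f_\infty\to0\text{ at every point of }\partial\Gamma_\infty .
\end{equation}
If some $\underline u\in C(M)$ satisfies \eqref{sub} in the viscosity sense, then \eqref{eq} has a viscosity solution.
\end{thm}

They left open whether this solution is unique up to a constant. They showed that uniqueness would follow from a positive answer to the next question, which they state as a Conjecture/Question.

\begin{q}\label{ques}
If $G'\in C(M)$, $G'\le G$ and $c(G')=c(G)$, must $G'$ equal $G$?
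\end{q}

Our first result removes \eqref{extra}, and it allows subsolutions that are neither continuous nor bounded. We say that $v$ has a \emph{logarithmic pole} at $x$ if $v(y)\le\gamma\log d(x,y)+C$ for all $y$ near $x$, for some $\gamma>0$ and $C$.

\begin{thm}\label{tE}
Let $G\in C(M)$. Suppose that an upper semicontinuous function $\underline u:M\to[-\infty,\infty)$ without logarithmic poles satisfies \eqref{sub} in the viscosity sense. Then there is a smooth strict subsolution, and \eqref{eq} has a continuous viscosity solution.
\end{thm}

Existence fails if one allows $\delta_0=0$ or logarithmic poles; see Section \ref{sSharp}.

We turn to uniqueness. A \emph{modulus} is a continuous, concave, increasing function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$. We write $G\in C^{0,\varpi}$ if $|G(x)-G(y)|\le C\varpi(d(x,y))$, and $G\in C^{1,\varpi}$ if the first derivatives of $G$ have this property.

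\begin{thm}\label{tU}
In the setting of Theorem \ref{tE}, the viscosity solution is unique up to an additive constant in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $f$ is a Hessian quotient \eqref{quot}, and $G\in C^{0,\varpi}$ with $\int_0^1dr/\varpi(r)=\infty$;
\item $G\in C^{1,1}(M)$.
\end{enumerate}
In cases (2) and (3), the answer to Question \ref{ques} is yes.
\end{thm}

Case (2) covers Lipschitz and log-Lipschitz $G$. Case (3) follows quickly from \cite{S}. We list it because it turns out to be optimal.

\begin{thm}\label{tN}
Let $M=\bP^n$ with $n\ge3$. In each of the following situations there is a function $G$ which admits a smooth strict subsolution, and for which \eqref{eq} has two viscosity solutions with non-constant difference.
\begin{enumerate}
\item $\varpi$ is any modulus with $\varpi(r)/r\to\infty$ as $r\to0$, $f$ is a suitable homogeneous operator on $\Gamma_n$ satisfying \eqref{extra}, $\chi=\omega_0=\omega_{FS}$, and $G\in C^{1,\varpi}$.
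\item $f$ is any operator with $f_\infty<\infty$, $\chi$ and $\omega_0$ are suitable Hermitian metrics, and $G\in C(M)$. For Hessian quotients, $G\in C^{1/2}(M)$.
\item $f=\sigma_n/\sigma_{n-1}$ (the $J$-equation), $\chi=\omega_0=\omega_{FS}$, and $G\in C^{1/2}(M)$.
\end{enumerate}
\end{thm}

Thus uniqueness can be added to Theorem \ref{tCX} if and only if $n=2$. For $n\ge3$ it holds for all operators and all $G\in C^{1,\varpi}$ if and only if $\varpi(r)=O(r)$. Question \ref{ques} has a negative answer even on surfaces.

\begin{thm}\label{tQ}
Let $(M,\omega_0,\chi)$ be arbitrary and let $f_\infty<\infty$. There are a coordinate ball $B$ and a function $G\in C(M)$ admitting a smooth strict subsolution, such that $c(G')=c(G)$ for every continuous $G'\le G$ with $G'=G$ outside $B$. For Hessian quotients, $G\in C^{1/2}(M)$.
\end{thm}

Two finer problems are not settled here. We do not find the exact threshold for Hessian quotients, which lies between $C^{1/2}$ and the Osgood condition. We also have no counterexample with $f_\infty\equiv\infty$.

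Let us describe the closest related work. For the Monge--Amp\`ere and $\sigma_k$ equations with density bounded below, uniqueness of weak solutions is due to Ko\l odziej--Nguyen \cite{KN2} and Gu--Nguyen \cite{GN}. Jin--Liu--Zhang \cite{JLZ} obtain $C^{2,\alpha}$ solutions of these equations for H\"older densities. These results do not cover the quotients \eqref{quot}. For general $f$ with a smooth admissible subsolution, Guo--Song \cite{GS2} prove a linear stability estimate, and a gradient estimate for Lipschitz data. Xu \cite{X} gives a quantitative regularization of bounded admissible functions. Bhattacharya--Ogden \cite{BO} use singular hypersurfaces to produce non-uniqueness for a different equation, the Lagrangian mean curvature equation.

Here is the plan of the proofs. Condition \eqref{extra} enters \cite{CX2} through local Dirichlet problems for $f_\infty$. We replace these by a sup-convolution with a logarithmic penalty, followed by mollification. Compactness comes from the Alexandrov argument of B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{S}, applied to the convex combination used in \cite{CX2}. The same argument shows that a solution and a subsolution touch on a set of positive volume. For Hessian quotients, a flux inequality on level sets then forces them to coincide.

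The remaining results rest on \emph{rigid sets}, which are compact sets on which no smooth function satisfies $F>e^{G+c}$. They are analogous to the Mather sets of weak KAM theory (compare \cite{MT}). Two different solutions give two disjoint rigid sets, and on a surface this contradicts a Hodge index inequality. Conversely, we construct disjoint rigid sets in $\bP^n$ and obtain two solutions from them.

Section 2 contains definitions and elementary facts. Section 3 regularizes subsolutions, and Section 4 proves Theorem \ref{tE}. Theorem \ref{tU} is proved in Section 5, and Theorems \ref{tN} and \ref{tQ} in Section 6.

\section{Preliminaries}
\subsection{Definitions}
For a real $(1,1)$ form $A$ we write $A\in\Gamma$ for $\lambda[A]\in\Gamma$, and $F_\infty(A)=f_\infty(\lambda[A])$. A lower bound for $F(A)$ or $F_\infty(A)$ includes the assertion that $A$ lies in the corresponding cone. Traces are taken with respect to $\omega_0$.

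\begin{defn}
Let $h\in C(M)$ be positive.
\begin{enumerate}
\item An upper semicontinuous $u$ satisfies $F(\chi_u)\ge h$ in the viscosity sense if $F(\chi_P)(x)\ge h(x)$ whenever a $C^2$ function $P$ touches $u$ from above at $x$. We then call $u$ a subsolution. The inequality $F_\infty(\chi_u)\ge h$ is defined in the same way.
\item A continuous subsolution $u$ is a viscosity solution if $F(\chi_P)(x)\le h(x)$ whenever $P$ touches $u$ from below at $x$ and $\chi_P(x)\in\Gamma$.
\item An approximating sequence for $h$ is a sequence $u_j\in\cE$ such that $F(\chi_{u_j})\to h$ uniformly.
\item A nonempty compact set $K\subset M$ is rigid for $h$ if no $\phi\in C^\infty(M)$ satisfies $F(\chi_\phi)>h$ at every point of $K$.
\end{enumerate}
\end{defn}

The sets $\{f\ge t\}$, $t>0$, are closed in $\bR^n$. So by the usual stability of viscosity solutions, a uniform limit of an approximating sequence is a viscosity solution.

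\subsection{Properties of $f$ and $f_\infty$}
We use the following standard facts; see \cite[Section 2.2]{CX2}. The set $\Gamma_\infty$ is an open symmetric convex cone containing $\Gamma$, and $f<f_\infty$ on $\Gamma$. Either $f_\infty\equiv\infty$, or $f_\infty$ is finite, positive, symmetric, concave and nondecreasing. Hence $F$ and $F_\infty$ are concave and monotone functions of the form. A positive concave function $g$ on a cone satisfies $g(t\lambda)\ge\min(t,1)g(\lambda)$ for $t>0$.

\begin{lem}\label{lBasic}
\begin{enumerate}
\item The map $G\mapsto c(G)$ is nonincreasing and $1$-Lipschitz in the sup norm. For every $v\in\cE$,
\[
\min_Me^{-G}F(\chi_v)\le e^{c(G)}\le\max_Me^{-G}F(\chi_v).
\]
In particular, $c(\log h)=0$ if $h$ has an approximating sequence.
\item For each $b>0$ there is $N$ such that $F(A+\eps\omega_0)\ge F(A)+\eps/N$ whenever $A\in\Gamma$, $F(A)\le b$ and $0<\eps<1$.
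\item Let $h\in C(M)$, and let $\underline u$ be smooth with $F_\infty(\chi_{\underline u})>h$. There are $a,R>0$ such that at every point of $M$,
\begin{equation}\label{cone}
B\ge0,\ \tr B\ge R\quad\Longrightarrow\quad F(\chi_{\underline u}-a\omega_0+B)\ge h+a .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
In (1), only the lower bound is not immediate. It holds because for any $v'\in\cE$ we have $\chi_{v'}\ge\chi_v$ at a minimum point of $v'-v$.

For (2), choose $N>1$ with $F(N\omega_0)\ge b+1$. Writing $A+\eps\omega_0$ as a convex combination of $(1-\eps/N)^{-1}A$ and $N\omega_0$, we get $F(A+\eps\omega_0)\ge(1-\eps/N)F(A)+(\eps/N)(b+1)$.

For (3), let $\lambda=\lambda[\chi_{\underline u}]$ and $\mathbf 1=(1,\dots,1)$. By compactness there are $a,R$ with $f(\lambda-a\mathbf 1+\frac Rne_i)\ge h+a$ on $M$ for all $i$. By the min-max principle, the eigenvalues in \eqref{cone} are $\lambda-a\mathbf 1+\mu$, where $\mu_i\ge0$ and $\sum_i\mu_i\ge R$. Some $\mu_i$ is at least $R/n$.
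\end{proof}

\section{Regularization of subsolutions}
Let $\mathcal F$ denote $F$, or $F_\infty$ in the case $f_\infty<\infty$. The aim of this section is the following result.

\begin{prop}\label{pReg}
Let $h\in C(M)$ be positive. Let $v:M\to[-\infty,\infty)$ be upper semicontinuous without logarithmic poles, with $\mathcal F(\chi_v)\ge h$ in the viscosity sense. For each $\eps>0$ there is $v'\in C^\infty(M)$ with $\mathcal F(\chi_{v'})\ge h-\eps$. If $v$ is continuous, one can also arrange $|v'-v|\le\eps$.
\end{prop}

For small $\tau>0$, we say that $w$ satisfies $(P_\tau)$ if $\mathcal F(\chi_w+\tau\omega_0)\ge h-\tau$. We first reduce to semiconvex functions by a variant of the sup-convolution in \cite{CX1}. Its logarithmic penalty is in the spirit of the Kiselman--Legendre transform used by Demailly \cite{D}.

\begin{lem}\label{lSup}
Put $v_r(x)=\max_{y\in M}\{v(y)-\delta\log(1+r^{-2}d(x,y)^2)\}$. Given $\tau>0$, if first $\delta$ and then $r$ are small, $v_r$ is semiconvex in local coordinates and satisfies $(P_\tau)$ in the viscosity sense. If $v$ is continuous, then $v_r\to v$ uniformly as $r\to0$.
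\end{lem}

\begin{proof}[Proof of Proposition \ref{pReg}]
Fix $v_r$ as in the lemma and work in a chart. By Alexandrov's theorem, the pointwise Hessian of $v_r$ exists almost everywhere, and it satisfies $(P_{2\tau})$ there. The matrices $A(y)=(\chi_{v_r}+2\tau\omega_0)(y)$ are bounded below by $-N\omega_0$ for some $N$.

Let $\lambda$ and $\lambda'$ be the ordered eigenvalues of $A(y)$ with respect to $\omega_0(y)$ and $\omega_0(x)$. The min-max principle gives $|\lambda_i'-\lambda_i|\le\kappa|\lambda_i|$ with $\kappa=C|x-y|$. Hence $\lambda_i'+2\kappa N\ge(1-\kappa)\lambda_i$. When $|x-y|$ is small enough, it follows that
\[
\mathcal F\big(\chi(x)+3\tau\omega_0(x)+dd^cv_r(y)\big)\ge h(x)-3\tau,
\]
with eigenvalues taken at $x$. The singular part of the distributional Hessian of $v_r$ is nonnegative. By Jensen's inequality, all sufficiently fine mollifications of $v_r$ satisfy $(P_{3\tau})$.

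We glue these by Richberg's method \cite{HLP}. Take finitely many relatively compact coordinate balls $U_\alpha$, and cutoffs $\eta_\alpha\in C_c^\infty(U_\alpha;[0,1])$ such that the sets $\{\eta_\alpha=1\}$ cover $M$. Choose $0<b<\tau$ with $b\,dd^c\eta_\alpha\ge-\tau\omega_0$. On $U_\alpha$, choose a mollification $v_\alpha$ as above with $|v_\alpha-v_r|<b/8$. Let $w$ be the regularized maximum, with parameter $b/8$, of the functions $v_\alpha+b\eta_\alpha$. Near $\partial U_\alpha$ the function with index $\alpha$ does not contribute, so $w$ is smooth. At each point $dd^cw$ dominates a convex combination of the forms $dd^c(v_\alpha+b\eta_\alpha)$. So $w$ satisfies $(P_{4\tau})$, and $|w-v_r|\le2\tau$.

Finally, fix $a>0$ with $\chi-a\omega_0\in\Gamma$, and put $\theta=4\tau/(a+4\tau)$. Then
\[
\chi_{(1-\theta)w}=(1-\theta)(\chi_w+4\tau\omega_0)+\theta(\chi-a\omega_0).
\]
By concavity, $v'=(1-\theta)w$ satisfies $\mathcal F(\chi_{v'})\ge(1-\theta)(h-4\tau)$. It remains to take $\tau$ and $r$ small.
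\end{proof}

\begin{proof}[Proof of Lemma \ref{lSup}]
Fix $\delta$. We claim that the maximizing points $y$ satisfy $d(x,y)\to0$ as $r\to0$, uniformly in $x$. Otherwise there are $r_j\to0$ and $x_j\to x$ having maximizers at distance at least $d_1>0$. For every $y\in M$ we then have
\[
v(y)-\delta\log\big(r_j^2+d(x_j,y)^2\big)\le\sup_Mv-2\delta\log d_1 .
\]
Letting $j\to\infty$ gives a logarithmic pole at $x$. This proves the claim. Semiconvexity follows, since $d^2$ is smooth near the diagonal. So does the last assertion of the lemma.

Let $P$ touch $v_r$ from above at $x_0$, let $y_0$ be a maximizer, and put $d_0=d(x_0,y_0)$. Both points lie in one chart of a fixed finite atlas. Choose a complex matrix $Q$ with $|Q-I|\le Cd_0$ that is an isometry from $\omega_0(x_0)$ to $\omega_0(y_0)$. Put $\Phi(x)=y_0+Q(x-x_0)$.

The map $\Phi(x)-x$ is affine, and its value and derivative at $x_0$ are $O(d_0)$. Also $d(x,y)^2$ is a quadratic form in $y-x$ with smooth coefficients. Therefore $D(x)=d(x,\Phi(x))^2$ satisfies $|\nabla D|+|\nabla^2D|\le Cd_0^2=CD$ at $x_0$. So $\rho=\delta\log(1+D/r^2)$ satisfies $|dd^c\rho(x_0)|\le C\delta$, with $C$ independent of $r$.

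Now $v\circ\Phi\le v_r+\rho\le P+\rho$ near $x_0$, with equality at $x_0$. Thus $(P+\rho)\circ\Phi^{-1}$ touches $v$ from above at $y_0$. Pulling back by $\Phi$ gives
\[
\mathcal F(\Phi^*\chi+dd^cP+dd^c\rho)(x_0)\ge h(y_0).
\]
Since $\Phi^*\chi-\chi=O(d_0)$ at $x_0$, this implies $(P_\tau)$.
\end{proof}

\section{Stability estimate and existence}
\subsection{Existence}
\begin{prop}\label{pEx}
Suppose that $G\in C(M)$ admits a smooth strict subsolution $\underline u$, and put $h=e^{G+c(G)}$. Then $h$ has an approximating sequence. Every approximating sequence with $\sup_Mu_j=0$ has a uniformly convergent subsequence.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tE}]
If $f_\infty\equiv\infty$, then $0$ is a smooth strict subsolution. Otherwise Proposition \ref{pReg}, with $\mathcal F=F_\infty$ and $\eps=\delta_0/2$, gives one. Now apply Proposition \ref{pEx}.
\end{proof}

The compactness statement rests on the next lemma, in which $a$ is the constant from \eqref{cone}.

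\begin{lem}\label{lABP}
In the setting of Proposition \ref{pEx} there is $\nu>0$ with the following property. Let $u,v\in\cE$ satisfy $F(\chi_u)\le h+\eps$ and $F(\chi_v)\ge h-\eps$, with $0\le2\eps/a<\delta\le1$. Then $\phi=\delta^{-1}(u-v)+v-\underline u$ satisfies
\[
\vol\{\phi\le\min_M\phi+1\}\ge\nu .
\]
\end{lem}

In particular, let $u_j,v_j\in\cE$ be uniformly bounded, with $F(\chi_{u_j})\le h+o(1)$ and $F(\chi_{v_j})\ge h-o(1)$. Letting $\delta\to0$ slowly, we find $\eps_j\to0$ such that for large $j$,
\begin{equation}\label{contact}
\vol\big\{u_j-v_j\le\min_M(u_j-v_j)+\eps_j\big\}\ge\nu .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pEx}]
Choose smooth $G_j\to G$ uniformly, and put $h_j=e^{G_j+c(G_j)}$. Then $h_j\to h$, and for large $j$ the equation $F(\chi_{u_j})=h_j$ has a solution in $\cE$ by the method of \cite{GS}. Since the subsolution in \cite{GS} is assumed to lie in $\cE$, we recall the argument.

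Choose $\bar u\in\cE$ with $\bar h:=F(\chi_{\bar u})\le e^\eps h_j$. Consider the path
\[
F(\chi_{u_t})=e^{b_t}\bar h^{1-t}h_j^t,\qquad 0\le t\le1,\quad b_t\in\bR.
\]
Solvability is open in $t$ by the implicit function theorem. Evaluating at the extrema of $u_t-\bar u$ gives $-C\le b_t\le t\eps$. So the right hand side is at most $e^\eps h_j$, which is less than $h+a$ for small $\eps$ and large $j$. By \eqref{cone}, $\underline u$ is a $\mathcal C$-subsolution uniformly in $t$. Sz\'ekelyhidi's theorem \cite{S} states that this bounds $u_t-\sup u_t$ in $C^{2,\alpha}$. So the path reaches $t=1$, and $b_1=0$ by Lemma \ref{lBasic}(1).

Now let $u_j$ be any approximating sequence with $\sup u_j=0$. Since $\tr dd^cu_j\ge-C$, it is precompact in $L^1$. Lemma \ref{lABP} with $u=v=u_j$ and $\delta=1$ gives $-\min u_j\le C+\nu^{-1}\|u_j\|_{L^1}$, so the sequence is uniformly bounded. By \eqref{contact},
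\[
\|u_i-u_j\|_{L^\infty}\le\nu^{-1}\|u_i-u_j\|_{L^1}+o(1)\qquad\text{as }i,j\to\infty .
\]
Hence an $L^1$-convergent subsequence converges uniformly.
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Lemma \ref{lABP}]
We have $\chi_u=(1-\delta)\chi_v+\delta(\chi_{\underline u}+dd^c\phi)$. At a point where $B=dd^c\phi+a\omega_0\ge0$ we must have $\tr B<R$. Otherwise concavity and \eqref{cone} would give
\[
h+\eps\ge(1-\delta)(h-\eps)+\delta(h+a)>h+\eps .
\]
Take a coordinate ball $\{|z|\le1\}$ of uniform size, centered at a minimum point of $\phi$. Choose a uniform $a'\in(0,1]$ with $a'dd^c|z|^2\le a\omega_0$, and put $\tilde\phi=\phi+a'|z|^2$. For $p\in\bR^{2n}$ with $|p|<a'$, the function $\tilde\phi-p\cdot z$ attains its minimum at an interior point. At this point $\phi\le\min\phi+1$, $\nabla\tilde\phi=p$ and $D^2\tilde\phi\ge0$. So $B\ge0$ there, and the trace bound gives $\det D^2\tilde\phi\le C$. By the area formula, these points fill a set of volume at least $(a')^{2n}/C$.
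\end{proof}

\subsection{Sharpness of the hypotheses}\label{sSharp}
Take $n=2$ and $f=\sigma_2/\sigma_1$, so that $f_\infty=\min(\lambda_1,\lambda_2)$.

\emph{Strictness is needed.} Let $M=E\times E$ for an elliptic curve $E$, with $\chi=\omega_0$ the flat product metric. Choose $g\in C(E)$, smooth and positive off $0$, such that $g(0)=0$ and $1/g$ has mean $1-2m<1$. Put $e^G=1/(1+g(z_1))$. By modifying $1/g$ near $0$ we find smooth $b_j>0$ of mean $1$ with $1/b_j\to g$ uniformly. The solutions $u_j(z_1)$ of $1+(u_j)_{1\bar1}=b_j$ form an approximating sequence for $e^G$. So $c(G)=0$, and $\underline u=0$ satisfies \eqref{sub} with $\delta_0=0$.

Let $V(z_1)$ solve $1+V_{1\bar1}=1/g+m$ off $0$, with the remaining mass placed at $0$. Then $V\to-\infty$ at $z_1=0$, and $F(\chi_V)>e^G$ elsewhere. Any continuous function is touched from below by $V$ plus a constant. So there is no viscosity solution.

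\emph{Logarithmic poles cannot be allowed.} Let $M$ be the blow-up of $\bP^2$ at $0\in\bC^2$, with exceptional curve $D$. Let $\theta_1$ and $\theta_2$ be the pull-backs of the Fubini--Study forms of $\bP^2$ and $\bP^1$. Put
\[
\omega_0=\theta_1+\theta_2,\qquad\chi=\tfrac74\theta_1+\tfrac14\theta_2,\qquad G=0,\qquad V=\tfrac34\log\tfrac{|z|^2}{1+|z|^2}.
\]
Then $\chi_V=\omega_0$ off $D$. Evaluating at a minimum of $v-V$, for $v\in\cE$, gives $e^c\ge\frac12$. Since $\chi\le\frac74\omega_0$, we have $e^c\le\frac78<F_\infty(\omega_0)$. So $V$ satisfies \eqref{sub}. If there were a viscosity solution, Proposition \ref{pReg} would give a smooth $v$ with $F(\chi_v)>\frac13$, hence $\chi_v>\frac13\omega_0$. This contradicts $\int_D\chi=\frac14\int_D\omega_0$.

\section{Uniqueness of viscosity solutions}
In this section $\underline u$ is a smooth strict subsolution and $h=e^{G+c(G)}$. We fix an approximating sequence $u_j$ for $h$ that converges uniformly to a solution $u$.

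\subsection{When the right hand side has some regularity}
In cases (2) and (3) of Theorem \ref{tU} we prove more than uniqueness.

\begin{prop}\label{pSMP}
In cases (2) and (3), every continuous subsolution $v$ of \eqref{eq} differs from $u$ by a constant.
\end{prop}

\begin{proof}[Proof in case (3)]
Choose the functions $G_j$ in the proof of Proposition \ref{pEx} to be bounded in $C^2$. Given \eqref{cone}, the estimate of \cite{S} depends on the right hand side only through its infimum and its $C^2$ norm (see also \cite{CM} and \cite[Corollary 1.2]{GS2}). So there is a solution $u_*\in C^{2,\alpha}$. By concavity, $v-u_*$ is a viscosity subsolution of the linear uniformly elliptic equation $DF(\chi_{u_*})[dd^c\,\cdot\,]=0$. It is constant by the strong maximum principle. The same applies to $u-u_*$.
\end{proof}

Case (2) needs some algebra. We write $\lambda|i$ for $\lambda$ with the $i$-th entry removed. Recall that $\lambda\in\Gamma_k$ implies $\lambda|i\in\Gamma_{k-1}$.

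\begin{lem}\label{lAlg}
\begin{enumerate}
\item If $\mu\in\Gamma_{p+1}\subset\bR^N$ and $i_1<\dots<i_p$, then $|\mu_{i_1}\cdots\mu_{i_p}|\le N^p\sigma_p(\mu)$.
\item Let $1\le l<k$, $\lambda\in\Gamma_k$ and $\sigma_k(\lambda)\ge b\,\sigma_l(\lambda)$, where $b\ge b_0>0$. Put $s_p=\sigma_p(\lambda|i)$. Then, with $C=C(n,b_0)$,
\[
s_p\le Cs_{l-1}\quad(0\le p\le l-1),\qquad s_{k-1}-b\,s_{l-1}\ge\frac{s_{l-1}^2}{C\sigma_l(\lambda)} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is known; compare \cite{KN1}. Order the entries decreasingly. Iterating $\sigma_p(\mu)\ge\mu_1\sigma_{p-1}(\mu|1)$ gives $\sigma_p\ge\mu_1\cdots\mu_p$. Also $\mu_p+\dots+\mu_N>0$, so $|\mu_j|\le N\mu_p$ for $j\ge p$. The claim follows.

For (2), put $r_p=s_p/s_{p-1}$ for $1\le p\le k$. Newton's inequalities give $r_{p+1}\le\theta r_p$ with $\theta=\theta(n)<1$. Therefore
\[
\sigma_l\,(s_{k-1}-bs_{l-1})\ge\sigma_ls_{k-1}-\sigma_ks_{l-1}=s_ls_{k-1}-s_ks_{l-1}\ge(1-\theta)s_ls_{k-1}>0 .
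\]
In particular $b_0\le s_{k-1}/s_{l-1}\le r_l^{k-l}$. So $r_p\ge b_0^{1/(k-l)}$ for $p\le l$, and both assertions follow.
\end{proof}

Part (1) gives a Chern--Levine--Nirenberg bound, as in \cite{KN1}. Let $A=\chi_\phi$ with $\phi\in\cE$. Since $dA=d\chi$, for smooth $\zeta$ and $1\le m\le k$ we have
\begin{equation}\label{ddc}
\big|dd^c(\zeta A^{m-1}\wedge\omega_0^{n-m})\big|\le C\|\zeta\|_{C^2}\sum_{p<m}\sigma_p(A).
\end{equation}
Write $A^m=(\chi+dd^c\phi)\wedge A^{m-1}$ and integrate by parts. By induction on $m$,
\begin{equation}\label{CLN}
\int_M\sigma_m(\chi_\phi)\,\omega_0^n\le C\big(\|\phi\|_{L^\infty}\big),\qquad 0\le m\le k .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pSMP} in case (2)]
Suppose that $u-v$ is not constant. Let $v_j\to v$ be given by Proposition \ref{pReg}, so that $F(\chi_{v_j})\ge h-o(1)$. Put
\[
\psi=h^{k-l},\qquad w=u_j-v_j-\min_M(u_j-v_j),\qquad A_t=\chi_{v_j}+t\,dd^cw\quad(0\le t\le1).
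\]
All constants below are independent of $j$, which is taken large. By \eqref{contact} and concavity, there is $0<\eps=\eps_j\to0$ such that
\[
\vol\{w\le\eps\}\ge\nu,\qquad\frac{\sigma_k}{\sigma_l}(A_t)\ge\psi-\eps,\qquad\frac{\sigma_k}{\sigma_l}(A_1)\le\psi+\eps .
\]
Since $u-v$ is not constant, there is also $s_0>0$ with $\vol\{w>s_0\}\ge1/C$.

Using for each $t$ a unitary frame that diagonalizes $A_t$, define
\[
J=\int_0^1\Big(\sum_i\sigma_{l-1}(\lambda[A_t]|i)^2|w_i|^2\Big)^{1/2}dt,\qquad \Sigma=\int_0^1\sigma_l(A_t)\,dt .
\]
Lemma \ref{lAlg}(2) with $p=0$ gives $J\ge|\nabla w|/C$, and \eqref{CLN} gives $\int_M\Sigma\le C$. Put $I(s)=\int_{\{w<s\}}J$. For regular values $s$ of $w$, put
\[
\Phi(s)=\int_{\{w=s\}}\frac{J^2}{\Sigma\,|\nabla w|},\qquad m(s)=\int_{\{w=s\}}\frac{\Sigma}{|\nabla w|}.
\]
The function $J$ vanishes where $\nabla w=0$. By the coarea formula and the Cauchy--Schwarz inequality, $I$ is absolutely continuous and
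\begin{equation}\label{CS}
I'(s)^2\le\Phi(s)\,m(s)\quad\text{a.e.},\qquad\int_0^\infty m(s)\,ds\le C .
\end{equation}

\emph{Step 1: the flux inequality.} We claim that for some fixed $r_0>0$,
\begin{equation}\label{flux}
\Phi(s)\le C\Big(\eps+s+\varpi(r)+\frac{\varpi(r)}rI(s)\Big),\qquad 0<r\le r_0 .
\end{equation}
Mollify $\psi$ at scale $r$ and subtract a constant. This gives a smooth $\tilde\psi\ge\frac12\min\psi$ with
\[
\psi-\eps-C\varpi(r)\le\tilde\psi\le\psi-\eps,\qquad 1+|d\tilde\psi|\le C\varpi(r)/r .
\]
Put $Q_p=p\binom np\int_0^1A_t^{p-1}\wedge\omega_0^{n-p}\,dt$ and $T=Q_k-\tilde\psi Q_l$. Then
\begin{equation}\label{Qp}
dd^cw\wedge Q_p=\big(\sigma_p(A_1)-\sigma_p(A_0)\big)\,\omega_0^n .
\end{equation}
Hence $dd^cw\wedge T\le C(\eps+\varpi(r))\,\sigma_l(A_1)\,\omega_0^n$. Stokes' theorem on $D=\{w<s\}$ gives
\[
\int_{\partial D}d^cw\wedge T=\int_Ddd^cw\wedge T-\int_Dd^cw\wedge dQ_k+\int_Dd^cw\wedge d(\tilde\psi Q_l).
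\]
The left hand side is at least $\Phi(s)/C$. Indeed, by Lemma \ref{lAlg}(2) and Cauchy--Schwarz in $t$,
\[
\frac{dw\wedge d^cw\wedge T}{\omega_0^n}=\int_0^1\sum_i(\sigma_{k-1}-\tilde\psi\sigma_{l-1})(\lambda[A_t]|i)\,|w_i|^2\,dt\ge\frac{J^2}{C\Sigma}.
\]
The first integral on the right is at most $C(\eps+\varpi(r))$ by \eqref{CLN}. For the second, $d^cw\wedge dQ_k=-dw\wedge d^cQ_k$ for reasons of type. So it equals $\int_D(w-s)\,dd^cQ_k$, which is $O(s)$ by \eqref{ddc} and \eqref{CLN}.

The third integrand is a sum of $t$-integrals of terms $d^cw\wedge A_t^p\wedge\beta$, with $p\le l-1$ and $|\beta|\le C\varpi(r)/r$. The form $dz_i\wedge A_t^p$ does not involve the $i$-th eigenvalue. Apply Lemma \ref{lAlg}(1) to $\lambda[A_t]|i\in\Gamma_{k-1}\subset\Gamma_{p+1}$, and then apply Lemma \ref{lAlg}(2). We get
\[
|d^cw\wedge A_t^p|\le C\sum_i|w_i|\,\sigma_{l-1}(\lambda[A_t]|i).
\]
So the third integral is at most $C\varpi(r)I(s)/r$. This proves \eqref{flux}.

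\emph{Step 2: the Osgood argument.} Take $r=r_0$ in \eqref{flux}. Then \eqref{CS} gives $I(\eps)^2\le C\eps(1+I(\eps))$, so $I(\eps)\le C\sqrt\eps$.

For $\eps<s<s_0$, the volumes of $\{w<s\}$ and $\{w>s\}$ are bounded below. Since $J\ge|\nabla w|/C$, the isoperimetric inequality on $M$ gives $I'(s)\ge1/C$ for almost all such $s$. Thus $y(s)=\eps+I(s)$ satisfies $\eps+s\le Cy(s)$ on $(\eps,s_0)$.

As long as $y(s)\le r_0$, we may take $r=y(s)$ in \eqref{flux}. This gives $\Phi\le C\varpi(y)$, and so
\[
y'\le C(y')^2\le C\varpi(y)\,m .
\]
Integrating, we obtain
\[
\int_{C\sqrt\eps}^{\min(r_0,\,s_0/C)}\frac{dr}{\varpi(r)}\le C .
\]
As $\eps\to0$, this contradicts the hypothesis on $\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tU} in cases (2) and (3)]
Uniqueness is contained in Proposition \ref{pSMP}. Suppose that $G'\le G$, $G'\ne G$ and $c(G')=c(G)$. Choose a smooth $\eta\ge0$, $\eta\not\equiv0$, with $G'\le G-\eta$. Then $c(G-\eta)=c(G)$, and $G-\eta$ satisfies the same hypotheses as $G$. Since $u$ is a subsolution for $he^{-\eta}$, Proposition \ref{pSMP} shows that it is also the solution for $he^{-\eta}$. In case (3) we have $u\in C^2$, so this is impossible.

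In case (2), $u$ is also the uniform limit of an approximating sequence $u_j'$ for $he^{-\eta}$. By \eqref{Qp}, \eqref{ddc} and \eqref{CLN}, the measures $(\sigma_p(\chi_{u_j})-\sigma_p(\chi_{u_j'}))\omega_0^n$ have bounded mass and tend weakly to zero for $p\le k$. Using $p=k$ and $p=l$, we get
\[
\int_M\psi\,\big(1-e^{-(k-l)\eta}\big)\,\sigma_l(\chi_{u_j})\,\omega_0^n\to0 .
\]
But Maclaurin's inequality $\sigma_k\le C\sigma_l^{k/l}$ gives $\sigma_l(\chi_{u_j})\ge1/C$. This is a contradiction.
\end{proof}

\subsection{When $M$ is a surface}
We need two lemmas, which are proved afterwards. Call a $(1,1)$ current on a surface \emph{nondegenerate} if it is a weak limit of smooth positive $(1,1)$ forms $T_j$ with $dd^cT_j=0$ and $\inf_j\int_MT_j^2>0$.

\begin{lem}\label{lCur}
If $n=2$, every set $K$ that is rigid for $h$ contains the support of a nondegenerate current.
\end{lem}

\begin{lem}\label{lHodge}
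On a closed connected complex surface, the supports of two nondegenerate currents intersect.
\end{lem}

\begin{proof}[Proof of Theorem \ref{tU} in case (1)]
Let $v$ and $v'$ be viscosity solutions, and let $K$ be the set where $v'-v$ is minimal. We show that $K$ is rigid, following an idea from the proof of \cite[Theorem 5.2]{CX2}.

If it is not, some smooth $\phi$ satisfies $F(\chi_\phi)\ge h+\delta$ on a neighborhood $V$ of $K$, with $\delta>0$. Let $v_j\to v$ be given by Proposition \ref{pReg}. For small fixed $r>0$ and large $j$, the minimum of $v'-(1-r)v_j-r\phi$ is attained in $V$. Since $v'$ is a solution, at that point
\[
h\ge(1-r)(h-o(1))+r(h+\delta),
\]
which is false for large $j$.

By symmetry, the set where $v'-v$ is maximal is also rigid. By the two lemmas these sets intersect, so $v'-v$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lCur}]
Choose a smooth $\eta\ge0$ with zero set $K$. Put $\chi'=\chi+\tau\eta\omega_0$, and let $c'$ be the constant $c(G)$ computed with $\chi'$. Using the $u_j$ as competitors, we see that $\limsup_{\tau\to0}c'\le c(G)$. Fix $\tau>0$ so small that $\underline u$ is a strict subsolution for $\chi'$ as well. Proposition \ref{pEx} gives forms $A_j=\chi'+dd^cu_j'\in\Gamma$ with $F(A_j)\to e^{G+c'}$ uniformly. Since $\chi'=\chi$ on the rigid set $K$, we have $c'\le c(G)$.

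By Gauduchon's theorem \cite{Ga}, there are positive $(1,1)$ forms $T_j$ and positive functions $\rho_j$ such that
\[
T_j\wedge X=\rho_j\,DF(A_j)[X]\,\omega_0^2\ \text{ for all }X,\qquad dd^cT_j=0,\qquad\int_MT_j\wedge\omega_0=1 .
\]
By concavity, $T_j\wedge(X-A_j)\ge0$ wherever $F(X)\ge F(A_j)$. We use this twice, for large $j$.

First take $X=\chi_{u_j}+\eps\omega_0$, which is allowed by Lemma \ref{lBasic}(2). Integration gives $\tau\int_M\eta\,T_j\wedge\omega_0\le\eps$. Since $\eps$ is arbitrary, every weak limit of the $T_j$ is supported in $K$.

Next let $t_1\le t_2$ be the eigenvalues of $T_j$. At each point choose $B\ge0$ with trace $R$ and $T_j\wedge B=\frac12Rt_1\omega_0^2$. By \eqref{cone} we may take $X=\chi'_{\underline u}-a\omega_0+B$. Integration gives $\int_Mt_1\omega_0^2\ge2a/R$. Hence $\int_MT_j^2\ge\int_Mt_1^2\,\omega_0^2$ is bounded below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lHodge}]
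We combine an inequality of Buchdahl \cite{Bu} with the energy of $dd^c$-closed currents introduced by Forn\ae ss and Sibony \cite{FS}.

For smooth positive $dd^c$-closed forms $T,T'$, Buchdahl's inequality reads
\begin{equation}\label{Buch}
\Big(\int_MT\wedge T'\Big)^2\ge\int_MT^2\int_M(T')^2 .
\end{equation}
To see it, put $\kappa=\int T\wedge T'/\int T^2$ and solve the linear equation $(T'-\kappa T+dd^c\phi)\wedge T=0$. The form in parentheses is primitive with respect to $T$, so its square is nonpositive. Integrating this square gives \eqref{Buch}.

Now let $T$ be any real $dd^c$-closed $(1,1)$ current. Let $\mathsf G$ and $\mathsf H$ denote Green operators and harmonic projections. Put
\[
\zeta=-\bar\partial^*\mathsf G_{\bar\partial}\,\partial T,\qquad\Omega=T+\zeta+\bar\zeta .
\]
Here $\zeta$ has type $(2,0)$, and $d\Omega=2\operatorname{Re}\mathsf H_{\bar\partial}\,\partial T$. The de Rham decomposition gives $\Omega=d\xi+\Lambda$, where $\xi=d^*\mathsf G_d\Omega$ and $\Lambda=\mathsf H_d\Omega+d^*\mathsf G_d\,d\Omega$. The map $T\mapsto\Lambda$ is weakly continuous, with values in a finite dimensional space of smooth forms. By elliptic regularity, $\zeta$ and $\xi$ are smooth wherever $T$ is.

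Suppose that $T$ and $T'$ have disjoint singular supports. Then all products below are defined, and $\int d\xi\wedge d\xi'=0$. Expanding $\int\Omega\wedge\Omega'$ in two ways gives
\begin{equation}\label{pair}
\int_MT\wedge T'=\mathcal B(T,T')-2\operatorname{Re}\int_M\zeta\wedge\bar\zeta',
\end{equation}
where $\mathcal B(T,T')=\int_M(\Lambda\wedge\Omega'+\Omega\wedge\Lambda'-\Lambda\wedge\Lambda')$. The bilinear form $\mathcal B$ has finite rank and is weakly continuous.

Let $T_i\to T$ and $T_j'\to T'$ be as in the definition of nondegeneracy. By \eqref{pair}, $2\|\zeta_i\|_{L^2}^2\le\mathcal B(T_i,T_i)\le C$. So $\zeta_i\to\zeta$ weakly in $L^2$, and likewise $\zeta_j'\to\zeta'$. If $T$ and $T'$ had disjoint supports, \eqref{pair} would give
\[
\lim_{i\to\infty}\lim_{j\to\infty}\int_MT_i\wedge T_j'=\mathcal B(T,T')-2\operatorname{Re}\int_M\zeta\wedge\bar\zeta'=\int_MT\wedge T'=0 .
\]
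This contradicts \eqref{Buch}.
\end{proof}

\section{Failure of uniqueness and of strict monotonicity}
\subsection{A criterion}
All the examples come from the following proposition.

\begin{prop}\label{pCrit}
Let $f_\infty<\infty$, let $h=e^{G_0}$ be continuous, and let $S\subset M$ be compact. Let $u_j$ be an approximating sequence for $h$ that converges to $u$ uniformly on $M$ and in $C^2_{loc}(M\setminus S)$. Suppose there are $\rho\in C^\infty(M)$, $\kappa>0$ and a neighborhood $V$ of $S$ such that, for all small $\theta>0$ and large $j$,
\begin{equation}\label{drift}
F_\infty(\chi_{u_j+\theta\rho})\ge F(\chi_{u_j})+\kappa\theta\quad\text{on }V.
\end{equation}
Then:
\begin{enumerate}
\item $c(G_0)=0$, and $G_0$ admits a smooth strict subsolution.
\item If $K$ is rigid for $h$, then $c(G)=0$ for all continuous $G\le G_0$ with $G=G_0$ on $K$.
\item Suppose that $K_1,K_2$ are disjoint rigid sets with $S\subset K_1\cup K_2$. Then there is a smooth $\eta\ge0$ such that $G=G_0-\eta$ admits a smooth strict subsolution and two viscosity solutions with non-constant difference.
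\end{enumerate}
\end{prop}
\begin{proof}
(1) Lemma \ref{lBasic}(1) gives $c(G_0)=0$. On $M\setminus V$ we have $F_\infty(\chi_u)>F(\chi_u)=h$. So $F_\infty(\chi_{u+\theta\rho})>h$ there for a small fixed $\theta$. Together with \eqref{drift}, this shows that $u_j+\theta\rho$ is a strict subsolution for large $j$.

(2) We have $c(G)\ge0$. Suppose that $c(G)>0$, and put $G_t=(1-t)G_0+tG$. By continuity we can choose $t$ with $c(G_t)$ positive and arbitrarily small. The function from (1) is then a strict subsolution for $G_t$. So $e^{G_t+c(G_t)}$ has an approximating sequence. Its members eventually satisfy $F>h$ on $K$, which contradicts rigidity.

(3) Choose $w\in C^\infty(M)$ with $w=i$ near $K_i$. Choose a smooth $\eta\ge0$ that vanishes on $K_1\cup K_2$ and is positive on the support of $dw$. This support is disjoint from $S$. Hence there is $\eps_0>0$ such that
\begin{equation}\label{twosub}
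F(\chi_{u_j+\eps w})\ge e^G-o(1)\quad\text{as }j\to\infty,\qquad0\le\eps\le\eps_0 .
\end{equation}
Fix $i$, and put $G^\tau=G-\tau\dist(\cdot,K_i)$ for $\tau\ge0$. By (2) we have $c(G^\tau)=0$, so the function from (1) is a strict subsolution for $G^\tau$. For $\tau>0$, let $U_\tau$ be a solution given by Proposition \ref{pEx}.

At a minimum point of $U_\tau-u_j-\eps w$, inequality \eqref{twosub} gives $e^{G^\tau}\ge e^G-o(1)$. So these points accumulate on $K_i$. Therefore $U_\tau-u-\eps w$ attains its minimum on $K_i$.

Let $\tau\to0$, and apply Proposition \ref{pEx} to a diagonal sequence of the smooth approximations of the $U_\tau$. A subsequence of the $U_\tau$ converges uniformly to a solution $U^i$ for $G$, and
\[
\min_M(U^i-u-\eps w)=\min_{K_i}(U^i-u)-i\eps,\qquad0\le\eps\le\eps_0 .
\]
If $U^1-U^2$ were constant, the two left hand sides would have the same slope in $\eps$. But their slopes are $-1$ and $-2$.
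\end{proof}

\subsection{Rigid sets with smooth boundary}
Assume $f_\infty<\infty$. On the projection of $\Gamma$ to $\bR^{n-1}$, put $f_*(\lambda')=\lim_{R\to\infty}f(\lambda',R)$. This function is finite, symmetric, concave and nondecreasing, and $f_*(t\mathbf 1)\to\infty$ as $t\to\infty$. The limit is locally uniform by Dini's theorem. Let $F_*$ be the corresponding function of Hermitian forms on a complex hyperplane.

\begin{lem}\label{lWall}
Let $0$ be a regular value of $\rho\in C^\infty(M)$. Put $S=\{\rho=0\}$ and $H=\ker\partial\rho$. Suppose that for some $p_0>0$,
\begin{equation}\label{wall}
F_*\big((\chi+p_0dd^c\rho)|_H\big)>F_*(\chi|_H)\quad\text{on }S.
\end{equation}
Then the hypotheses of Proposition \ref{pCrit} hold for some $h$, and every component of $\{\rho\ge0\}$ is rigid for $h$. For Hessian quotients, $h\in C^{1/2}(M)$.
\end{lem}
\begin{proof}
Put $\Psi(x,p,q)=F(\chi+p\,dd^c\rho+q\,d\rho\wedge d^c\rho)(x)$. For small $\eps$, this is defined whenever $|p|\le\eps$ and $q\ge-\eps$. Near $S$, as $q\to\infty$, one eigenvalue tends to infinity and the others converge to those of the restriction to $H$. So $\Psi$ extends continuously to $q=\infty$, with value $F_*((\chi+p\,dd^c\rho)|_H)$.

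Choose $U\in C^1(\bR)$, smooth off $0$, such that
\[
U'(s)=\operatorname{sgn}(s)|s|^{1/2}\ \text{ near }0,\qquad|U'|\le\eps,\qquad U''\ge-\eps .
\]
Let $U_j$ be its mollifications, and set $U''(0)=\infty$. Put
\[
u=U(\rho),\qquad u_j=U_j(\rho),\qquad h=\Psi(x,U'(\rho),U''(\rho)).
\]
We have $U_j''\to U''$ locally uniformly as maps into the compact interval $[-\eps,\infty]$. So $h$ is continuous and positive, and $u_j$ is an approximating sequence for $h$.

Let $(p,q)=(U_j'(\rho),U_j''(\rho))$. By \eqref{wall} and continuity, there is $\kappa>0$ with $\Psi(x,p+p_0,q)\ge\Psi(x,p,q)+\kappa p_0$ on a neighborhood of $S$, for all large $j$. Concavity in $p$ then gives \eqref{drift} for $\theta\le p_0$.

For a Hessian quotient, $\sigma_k$ and $\sigma_l$ are affine in $q$, with positive leading coefficients near $S$. So $\Psi$ is a smooth function of $(x,p,1/q)$ up to $1/q=0$. Since $1/U''(s)=2|s|^{1/2}$ near $0$, we get $h\in C^{1/2}$.

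Finally, let $K$ be a component of $\{\rho\ge0\}$, and let $\phi$ be smooth with $\chi_\phi\in\Gamma$ on $K$. Let $x$ minimize $u-\phi$ on $K$. If $x\notin S$, then $F(\chi_\phi)\le F(\chi_u)=h$ at $x$.

If $x\in S$, then $du(x)=0$, so $d\phi=-\tau\,d\rho$ at $x$ with $\tau\ge0$. The function $\phi+\tau\rho$ has a critical point at $x$, and its restriction to $S$ has a local maximum there. Thus $dd^c(\phi+\tau\rho)\le0$ on $H_x$. At $x$ we obtain
\[
F(\chi_\phi)\le F_*(\chi_\phi|_H)\le F_*\big((\chi-\tau dd^c\rho)|_H\big)\le F_*(\chi|_H)=h .
\]
The last inequality follows from \eqref{wall} and concavity. So $K$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tQ}]
Let $B=\{|z|<1\}$ in a larger chart. Take $\rho=|z|^2-1$ near $\bar B$, and $\rho>0$ outside $\bar B$. Since $dd^c\rho>0$ on $\partial B$, condition \eqref{wall} holds for large $p_0$. Apply Lemma \ref{lWall}, and then parts (1) and (2) of Proposition \ref{pCrit} with $K=M\setminus B$.
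\end{proof}

Now let $M=\bP^n$ with $n\ge3$, and use homogeneous coordinates $(z',z'')\in\bC^2\times\bC^{n-1}$. Where $z'\ne0$ and $z''\ne0$, put
\begin{gather*}
t=\log\frac{|z'|^2}{|z''|^2},\qquad s=\frac{e^t}{1+e^t},\\
\alpha=dd^c\log|z'|^2,\qquad\beta=dd^c\log|z''|^2,\qquad\gamma=dt\wedge d^ct .
\end{gather*}
Then
\[
dd^ct=\alpha-\beta,\qquad\omega_{FS}=s\alpha+(1-s)\beta+s(1-s)\gamma .
\]
The semipositive forms $\alpha,\beta,\gamma$ have ranks $1$, $n-2$ and $1$. So they split the tangent space into three mutually orthogonal blocks.

Fix a small $\eps>0$, and let $t_1<t_2$ correspond to $s=\eps$ and $s=1-\eps$. Let $\rho$ be a smooth function of $t$ that equals $t_1-t$ near $t_1$ and $t-t_2$ near $t_2$. We take it negative on $(t_1,t_2)$, positive outside $[t_1,t_2]$, and constant for large $|t|$. The set $\{\rho\ge0\}$ has two components.

\begin{proof}[Proof of Theorem \ref{tN}(2) and (3)]
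By Lemma \ref{lWall} and Proposition \ref{pCrit}(3), it suffices to verify \eqref{wall}.

For (2), put $g(x,y)=f_*(x,y,\dots,y)$. The function $g(x,x)$ is concave and tends to infinity, so it is strictly increasing. By symmetry and concavity, replacing all entries by their mean does not decrease $f_*$. Hence $g(1,2)<g(2,2)$ and $g(2,1)<g(2,2)$.

Let $\omega_0$ and $\chi$ be combinations of $\alpha,\beta,\gamma$ with smooth positive coefficients depending on $t$, equal to $\omega_{FS}$ for large $|t|$. At $t_2$ prescribe
\[
\omega_0|_H=p_0\alpha+\beta,\qquad\chi|_H=p_0\alpha+2\beta .
\]
At $t_1$ prescribe the same with $\alpha$ and $\beta$ exchanged. Then \eqref{wall} reads $g(2,2-p_0)>g(1,2)$ and $g(2-p_0,2)>g(2,1)$. This holds for small $p_0$.

For (3), let $m(s)$ be an increasing diffeomorphism of $[0,1]$ that is the identity near the endpoints. We require $m(\eps)=\frac13$, $m(1-\eps)=\frac23$, and $m'=2$ at these two points. Put
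\begin{equation}\label{chi}
\omega_0=\omega_{FS},\qquad\chi=m\alpha+(1-m)\beta+m's(1-s)\gamma .
\end{equation}
At $t_2$ and at $t_1$, the quantity $1/F_*((\chi+p\,dd^c\rho)|_H)$ equals
\[
\frac{1-\eps}{\frac23+p}+\frac{(n-2)\eps}{\frac13-p}\qquad\text{and}\qquad\frac{\eps}{\frac13-p}+\frac{(n-2)(1-\eps)}{\frac23+p}
\]
respectively. For small $\eps$, both have negative derivative at $p=0$. This gives \eqref{wall}. Finally, $\chi=\omega_{FS}+dd^cX$, where $X\in C^\infty(M)$ is the function of $t$ with $dX/dt=m-s$. Adding $X$ to the unknown replaces $\chi$ by $\omega_{FS}$.
\end{proof}

\subsection{Rigid sets with rough boundary}
To reach the threshold $C^{1,1}$, we replace $\{\rho=0\}$ by a rapidly oscillating graph. The Hessian will blow up there while $\partial u/\partial\rho$ stays almost $C^{1,1}$. The operator is chosen after the function $u$.

\begin{proof}[Proof of Theorem \ref{tN}(1)]
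We use the data \eqref{chi}; as above, $\chi$ can be replaced by $\omega_{FS}$ at the end. For small $\ell_1$, the set $B_1=\{|\rho|\le\ell_1\}$ has two components. Define $\pi:B_1\to Y=\bP^1\sqcup\bP^{n-2}$ by $\pi=[z']$ near $t_1$ and $\pi=[z'']$ near $t_2$. We regard functions on $Y$ as functions on $B_1$.

Let $L=\ker d\pi\cap\ker\partial\rho$. This is the $\beta$-block near $t_1$ and the $\alpha$-block near $t_2$. We have $\chi|_L=\mu_0\,\omega_0|_L$ and $dd^c\rho|_L=b\,\omega_0|_L$, with smooth functions $\mu_0$ and $b\ge1$. If $v$ is a function of $(\rho,\pi)$, then $L$ lies in the kernel of $dd^cv-v_\rho\,dd^c\rho$. So $L$ is an eigenspace of $\chi_v$, with eigenvalue
\[
\mu[v]=\mu_0+b\,v_\rho .
\]
On $\{\rho=0\}$ we have $\mu_0=\frac2{3(1-\eps)}$, and the other eigenvalues of $\chi$ are at least $2$. Take $\eps$, $\ell_1$ and $\delta>0$ small. Then the following holds on $B_1$ whenever $|v_\rho|\le2\delta$ and $dd^cv\ge-2\delta\omega_0$:
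\begin{equation}\label{gap}
\tfrac12\le\mu[v]\le\tfrac34,\quad\text{and the eigenvalues of $\chi_v$ on $L^\perp$ are at least }\tfrac32 .
\end{equation}

\emph{Step 1: the function.} Choose two smooth real functions on $Y$ with no common critical point, and let $y_1,y_2,y_3,\dots$ alternate between them. Start with $\xi_1=0$. We construct $\xi_N\in C^\infty(Y)$, numbers $\ell_{N+1}<\ell_N/4$, nested bands $B_N=\{|\rho-\xi_N|\le\ell_N\}$, and smooth functions $\phi_N$ of $(\rho,\pi)$ supported in the interior of $B_N$, such that
\begin{gather}
\|\phi_N\|_{C^1}+\|\partial_\rho\phi_N\|_{C^{1,\varpi}}\le2^{-N}\delta,\label{small}\\
dd^c\phi_N\ge\mathbf 1_{B_{N+1}}\,dy_N\wedge d^cy_N-2^{-N}\delta\,\omega_0 .\label{large}
\end{gather}

Suppose that $\xi_N$ and $\ell_N$ are given. Fix $\zeta\in C_c^\infty((-2,2);[0,1])$ with $\zeta=1$ on $[-1,1]$, and put
\[
g(X,Z)=\zeta\Big(\frac{X-\frac12\ell_N\sin Z}{\ell_{N+1}}\Big).
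\]
Its mean $\bar g(X)$ over a period in $Z$ tends to $0$ uniformly as $\ell_{N+1}\to0$. Choose $\ell_{N+1}<\ell_N/4$ with $(\sup\bar g)\,dy_N\wedge d^cy_N\le2^{-N-1}\delta\omega_0$. Let $\Phi(X,Z)$ be the solution of $\Phi_{ZZ}=g-\bar g$ that is periodic with mean zero in $Z$. It is smooth and has compact support in $|X|<\ell_N$. For large $k$, put
\[
\phi_N=k^{-2}\Phi(\rho-\xi_N,\,ky_N),\qquad\xi_{N+1}=\xi_N+\tfrac12\ell_N\sin(ky_N).
\]
Then
\[
dd^c\phi_N=(g-\bar g)\,dy_N\wedge d^cy_N+O(1/k),
\]
where $g=1$ on $B_{N+1}$. This gives \eqref{large} for large $k$.

The functions $\phi_N$ and $\partial_\rho\phi_N$ are $O(1/k)$ in $C^1$, and $\partial_\rho\phi_N$ is $O(1)$ in $C^2$. So the $\varpi$-seminorm of $\nabla\partial_\rho\phi_N$ is at most
\[
C\sup_{r>0}\frac{\min(r,1/k)}{\varpi(r)}=\frac{C}{k\,\varpi(1/k)} .
\]
This tends to zero by hypothesis, which gives \eqref{small} for large $k$.

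The $\xi_N$ converge uniformly to a continuous $\xi$, and $S=\bigcap_NB_N=\{\rho=\xi\}$. Put
\[
u_j=\sum_{N<j}\phi_N,\qquad u=\sum_N\phi_N .
\]
Then $u\in C^1(M)$, $u=u_j$ outside $B_j$, and $\mu:=\mu[u]\in C^{1,\varpi}(B_1)$. The forms $\chi_{u_j}$ are positive on $M$ and satisfy \eqref{gap}. Summing \eqref{large} gives
\begin{equation}\label{trace}
\sigma_1(\chi_{u_j})\ge N/C\quad\text{on }B_N,\qquad j\ge N .
\end{equation}
In particular, $\sigma:=\sigma_1(\chi_u)$ tends to infinity at $S$.

\emph{Step 2: the operator.} Let $\Theta$ be a smooth convex function on $(0,\infty)$ that vanishes on $[1,\infty)$, is positive on $(0,1)$, and tends to infinity at $0$. For $\lambda\in\Gamma_n$, define $f(\lambda)\in(0,\min_i\lambda_i)$ by
\begin{equation}\label{deff}
\sum_i\Theta\Big(\frac{\lambda_i}f-1\Big)=\frac{\sigma_1(\lambda)}f .
\end{equation}
The function $\sum_i(x_i-\Theta(x_i-1))$ is concave on $(1,\infty)^n$, and its partial derivatives are at least $1$. Along each ray it increases from $-\infty$ to $+\infty$. So $f$ is well defined, smooth, symmetric and homogeneous of degree one, with $\partial f/\partial\lambda_i>0$. It is concave because $\{f\ge1\}$ is convex, and it tends to $0$ at $\partial\Gamma_n$. Letting one entry tend to infinity in \eqref{deff} shows that $f_\infty(\lambda)=\min_i\lambda_i$. Thus Assumption \ref{assum} and \eqref{extra} hold.

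Let $E$ be the inverse of $\Theta|_{(0,1)}$. Given any nonincreasing $e:(0,\infty)\to(0,1]$, we can choose $\Theta$ so that
\[
E(T)+|E'(T)|+E''(T)\le e(T)\quad\text{for large }T.
\]
Indeed, choose a smooth $E''$ with $0<E''(T)\le\frac13e(T)\exp(-T)$, and integrate twice from infinity. For large $T_0$ we have $E(T_0)+T_0|E'(T_0)|<1$. So the tangent line to the inverse of $E|_{[T_0,\infty)}$ at its endpoint reaches zero before $1$, and this inverse extends to a function $\Theta$ as above.

Define $h=F(\chi_u)$ off $S$, and $h=\mu$ on $S$. By \eqref{gap}, only the eigenvalue on $L$ contributes to the left side of \eqref{deff}. With $r=\operatorname{rank}L$, we get
\begin{equation}\label{implicit}
\mu-h=h\,E\Big(\frac{\sigma}{rh}\Big),\qquad\tfrac14\le h<1\qquad\text{on }B_1\setminus S.
\end{equation}
The derivative of $h+hE(\sigma/(rh))$ with respect to $h$ is at least $1$. Differentiating \eqref{implicit} twice therefore gives, near $S$,
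\[
|\mu-h|+|\nabla(\mu-h)|+|\nabla^2(\mu-h)|\le W\,e(\sigma/n).
\]
Here $W$ is a continuous function on $B_1\setminus S$, built from $\mu$, $\sigma$ and their first two derivatives. It does not depend on $e$ or $\Theta$.

The sets $\{\sigma\le T\}$ are compact in $B_1\setminus S$. So we can choose $e$ with $W\,e(\sigma/n)\le\dist(\cdot,S)^3$. Then $\mu-h$ is $C^2$ across $S$, and hence $h\in C^{1,\varpi}(M)$.

\emph{Step 3: conclusion.} The identity \eqref{implicit} also holds for $u_j$ in place of $u$. With \eqref{trace}, it gives $|F(\chi_{u_j})-\mu[u_j]|\le E(j/C)$ on $B_j$. Moreover $\mu[u_j]\to\mu$ uniformly, $\sup_{B_j}|\mu-h|\to0$, and $F(\chi_{u_j})=h$ outside $B_j$. So $u_j$ is an approximating sequence for $h$. By \eqref{gap}, for small $\theta$,
\[
F_\infty(\chi_{u_j+\theta\rho})=\mu[u_j]+b\theta\ge F(\chi_{u_j})+\theta\quad\text{on }B_1 .
\]
This is \eqref{drift}.

Let $K_1,K_2$ be the two components of $\{\rho\ge\ell_1\}\cup(B_1\cap\{\rho\ge\xi\})$. Their boundaries make up $S$. Let $\phi$ be smooth with $\chi_\phi>0$ on $K_i$, and let $x$ minimize $u-\phi$ on $K_i$. If $x\notin S$, then $F(\chi_\phi)\le h$ at $x$.

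If $x\in S$, restrict to the fiber of $\pi$ through $x$, which is a complex submanifold. On this fiber $u$ is a $C^1$ function of $\rho$, and $K_i$ is given by $\rho\ge\rho(x)$. The complex tangent space of $\{\rho=\rho(x)\}$ in the fiber is $L_x$. As in the proof of Lemma \ref{lWall}, there is $\tau\ge0$ with
\[
dd^c\phi\le(u_\rho(x)-\tau)\,dd^c\rho\quad\text{on }L_x .
\]
So the smallest eigenvalue of $\chi_\phi(x)$ is at most $\mu(x)=h(x)$, and therefore $F(\chi_\phi)(x)<h(x)$.

Thus $K_1$ and $K_2$ are rigid. Proposition \ref{pCrit}(3) now gives the required function $G=\log h-\eta\in C^{1,\varpi}$.
\end{proof}

\end{document}
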